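\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Nonlinear Field Space Theory and Interacting Relativistic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the basic model of Nonlinear Field Space Theory, the phase space of values of a scalar field is a sphere of radius $J$. Its quantum predictions have been derived perturbatively in $1/J$, and its relation to relativistic fields has rested on classical or formal calculations. We quantize a local model exactly and remove its lattice cutoff $a$. In $1+1$ dimensions, with one explicit counterterm, we prove norm resolvent convergence to the $\varphi^4$ Hamiltonian at any value of the coupling. The interaction comes entirely from the curvature of phase space, and its strength is $\lambda=\lim(2\sqrt2Ja^2)^{-1}$. All energy levels and real-time correlation functions converge, as does the renormalized vacuum energy density of the infinite system. The deformation of the uncertainty relation and the shift of the vacuum energy turn out to be non-analytic in $1/J$. In higher dimensions, including $3+1$, the same method proves convergence to the quantum Klein--Gordon field.
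\end{abstract}

\section{Introduction}

Curved momentum space \cite{Born} and the finiteness of field strengths \cite{BI} are two old proposals that keep returning in quantum gravity. Nonlinear Field Space Theory (NFST) of Mielczarek and Trze\'sniewski \cite{MT,T} combines them by making the phase space of field values a nontrivial manifold. In their prototype, each Fourier mode of a free scalar field lives on a sphere of radius $J$. An expansion to first order in $1/J$, valid for small fields, then gives a deformed commutator, a generalized uncertainty relation and shifted energy levels.

Later work attached the spheres to points of space, which turns the field into a spin system \cite{M}. Bilski, Brahma, Marcian\`o and Mielczarek \cite{BBMM} recovered the Klein--Gordon Hamiltonian as the leading term of a formal large-spin expansion. The interactions that they found at the next order are neither Lorentz invariant nor renormalizable. Artigas et al.\ \cite{ABCMT} restored covariance at the classical level by modifying the Ising model in a transverse field. These works leave open whether a quantized field with spherical phase space has an interacting relativistic continuum limit.

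We prove that it does in $1+1$ dimensions, and we derive nonperturbative counterparts of the predictions of \cite{T}. The main tool is an exact sum-of-squares identity that follows from the Casimir relation. It controls the large field values excluded in \cite{T}.

The closest rigorous results are of two kinds. At fixed lattice spacing, large quantum spins are described by free bosons, see e.g.\ \cite{MN}. The Euclidean $\varphi^4_2$ measure is a limit of classical Ising systems \cite{SG,HI}, with a similar result for the stochastic dynamics \cite{MW}, and it is also a classical limit of Bose gases \cite{FKSS,NYZ}. Here the system is quantum both before and after the limit, and the Hamiltonian itself converges.

\section{Local model with the spherical phase space}

We set $\hbar=c=1$ and fix a mass $m>0$. Space is the lattice torus $\Lambda=(a\mathbb Z/L\mathbb Z)^d$, where $L/a\geq3$ is an integer. Each site carries the spin-$J$ representation of $\mathfrak{su}(2)$, with generators $J^{(i)}_x$. With $\gamma:=\sqrt{2d+a^2m^2}$ we define
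\begin{equation}
n_x:=J+J^{(1)}_x,\qquad \phi_x:=-(\gamma J)^{-1/2}J^{(2)}_x,\qquad p_x:=(\gamma/J)^{1/2}J^{(3)}_x .
\end{equation}
The spectrum of $n_x$ is $\{0,1,\dots,2J\}$. The variables $\phi_x,p_x$ are globally defined, and near $n_x=0$ they are proportional to the field and momentum of \cite{T}. The commutator and the Casimir relation become
\begin{equation}\label{alg}
[\phi_x,p_y]=i\delta_{xy}\Big(1-\frac{n_x}{J}\Big),\qquad
\gamma n_x=\frac12\big(p_x^2+\gamma^2\phi_x^2-\gamma\big)+\frac{\gamma n_x^2}{2J}.
\end{equation}

The Hamiltonian of one sphere in \cite{T} is a multiple of $J^{(1)}$. In the spin-$J$ representation its levels are equally spaced, so curvature affects the level spacings only when the spheres are coupled. We add the simplest nearest-neighbour term:
\begin{equation}\label{H}
H=\frac1a\Big(\gamma-\frac{\beta}{2J}\Big)\sum_x n_x-\frac1a\sum_{\langle xy\rangle}\phi_x\phi_y .
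\end{equation}
The number $\beta$ will serve as a counterterm. This is the spin-$J$ Ising model in a transverse field. It contains no separate self-interaction potential.

Let $\Delta$ be the lattice Laplacian with unit spacing and $\Omega:=(-\Delta+a^2m^2)^{1/2}$. Put $\kappa:=\frac12\Omega_{xx}$. Since $(\Omega^2)_{xx}=\gamma^2$, we have $2\kappa\le\gamma$. The operators $B_x:=((\Omega\phi)_x+ip_x)/\sqrt2$ satisfy
\[
\sum_xB_x^\dagger B_x=\frac12\sum_x(p_x^2+\gamma^2\phi_x^2)-\sum_{\langle xy\rangle}\phi_x\phi_y+i\kappa\sum_x[\phi_x,p_x].
\]
Together with (\ref{alg}) this gives the exact identity
\begin{equation}\label{sos}
H=E_{\rm lin}+\frac1a\sum_xB_x^\dagger B_x+\frac1{2Ja}\sum_xn_x(\gamma n_x-2\kappa-\beta),
\qquad E_{\rm lin}:=\frac{|\Lambda|}{a}\Big(\kappa-\frac\gamma2\Big).
\end{equation}
Here $E_{\rm lin}$ is the vacuum energy for the linear phase space, $J=\infty$. For $\beta=0$ the last sum is nonnegative, because $n_x$ is an integer. Thus $H\geq E_{\rm lin}$ for every $J$, in every dimension and volume.

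\section{Main results from the quantized model}

Let $\mathcal F$ be the Fock space of the Klein--Gordon field $\varphi$, with momentum $\varpi$, on the continuum torus of side $L$. We write $\alpha_k$ for its annihilation operators, $\omega(k)=\sqrt{k^2+m^2}$, $N=\sum\alpha_k^\dagger\alpha_k$ and $H_0=\sum\omega(k)\alpha_k^\dagger\alpha_k$. Colons denote normal ordering in $\mathcal F$. For $d=1$ put
\begin{gather*}
V:=\int_0^L\big(\no{\varphi^4}+6z\no{\varphi^2}+3z^2\big)\,dx,\\
z:=\int_{\mathbb R}\frac{d\nu}{2\pi}\,\frac{1}{\omega(\nu)(e^{L\omega(\nu)}-1)},\qquad
E_C:=\int_{\mathbb R}\frac{d\nu}{2\pi}\log\big(1-e^{-L\omega(\nu)}\big).
\end{gather*}
Then $H_0+E_C+\lambda V$ is the standard Hamiltonian of the relativistic $\varphi^4$ theory on a circle \cite{RV}. The terms with $z$ convert to the normal ordering of the infinite line, and $E_C$ is the Casimir energy. The pairs $(m,\lambda)$ cover both phases of this theory. We also need the numbers
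\[
\ell:=\log\frac8{am},\qquad \zeta:=\frac{\ell}{2\pi}+\frac1\pi-\frac1{\sqrt2},\qquad \sigma:=\frac2\pi-\frac1{\sqrt2},\qquad e_{\rm lin}:=\lim_{L\to\infty}\frac{E_{\rm lin}}L .
\]

We consider sequences $a\to0$, $J\to\infty$ of two types. Each comes with a subtracted energy $E_a$, a limiting Hamiltonian $K$ and an error $\epsilon_a$.

\medskip\noindent
(I) $d=1$ and $\lambda_a:=(2\gamma Ja^2)^{-1}\to\lambda\in[0,\infty)$. We take
\begin{equation}\label{ct}
\beta=6\zeta-4\sigma,\qquad E_a=Le_a,\qquad e_a:=e_{\rm lin}+\lambda_a(\sigma^2-3\zeta^2),
\end{equation}
with $K=H_0+E_C+\lambda V$ and $\epsilon_a=a^{1/2}\ell^{3/2}+|\lambda_a-\lambda|$. Neither $\beta$ nor $e_a$ depends on $L$.

\medskip\noindent
(II) $d\geq2$ and $Ja^{d+1}\to\infty$. We take $\beta=0$, $E_a=E_{\rm lin}$, $K=H_0$ and $\epsilon_a=a^{1/2}+(Ja^{d+1})^{-1}$.

\medskip
Let $E_0\le E_1\le\dots$ and $\mathcal E_0\le\mathcal E_1\le\dots$ be the eigenvalues of $H$ and $K$, and let $\Psi_a,\Psi$ be their ground states. For smooth real functions $f,g$ on the torus the smeared fields are
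\[
\Phi_a(f,g):=\sum_x\big(a^{\frac{d+1}2}f(x)\phi_x+a^{\frac{d-1}2}g(x)p_x\big),\qquad
\Phi(f,g):=\int(f\varphi+g\varpi).
\]

\begin{theorem}\label{T1}
Fix $L$. In both cases, {\rm(I)} and {\rm(II)}, there are isometries $\iota_a$ from the spin Hilbert spaces into $\mathcal F$ such that the following hold.
\begin{enumerate}
\item[\rm(a)] For a sufficiently large constant $w$,
\[
\big\|\iota_a(H-E_a+w)^{-1}\iota_a^*-(K+w)^{-1}\big\|\to0 .
\]
\item[\rm(b)] For each $j$ we have $E_j=E_a+\mathcal E_j+O(\epsilon_a)$. For each $T>0$ we have $\tr e^{-T(H-E_a)}\to\tr e^{-TK}$.
\item[\rm(c)] For all complex $t_j$ with $\operatorname{Re}t_j\geq0$, which includes real-time evolution, the correlation functions
\begin{equation}\label{corr}
\big\langle\Psi_a,\,e^{i\Phi_a(f_1,g_1)}e^{-t_1(H-E_0)}\cdots e^{-t_{r-1}(H-E_0)}e^{i\Phi_a(f_r,g_r)}\Psi_a\big\rangle
\end{equation}
converge to the same expressions formed from $\Psi$, $\Phi$ and $K-\mathcal E_0$.
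\item[\rm(d)] In case {\rm(I)}, with $\langle\varphi^2\rangle:=z+L^{-1}\langle\Psi,\int\no{\varphi^2}\Psi\rangle$,
\[
\langle\Psi_a,[\phi_x,p_y]\Psi_a\rangle=i\delta_{xy}(1-D),\qquad
D=\frac{\zeta+\langle\varphi^2\rangle+o(1)}{\sqrt2\,J}.
\]
\end{enumerate}
\end{theorem}

In the second theorem the infinite-volume limit is taken first. We write $\mathcal Z(L,T):=\tr e^{-TK}$.

\begin{theorem}\label{T2}
Consider case {\rm(I)}, with $1/a$ and $L$ integers.
\begin{enumerate}
\item[\rm(a)] The vacuum energy densities $e(a):=\lim_{L\to\infty}E_0/L$ and $e_{\varphi^4}:=\lim_{L\to\infty}\mathcal E_0/L$ exist. For all $m$ and $\lambda$,
\begin{equation}\label{vac}
e(a)=e_{\rm lin}+\lambda_a(\sigma^2-3\zeta^2)+e_{\varphi^4}+o(1).
\end{equation}
\item[\rm(b)] Suppose that for some integer $L_0$
\begin{equation}\label{crit}
\max\Big\{\log\frac{\mathcal Z(L_0,L_0)^2}{\mathcal Z(L_0,2L_0)},\ \log\frac{\mathcal Z(L_0,2L_0)^2}{\mathcal Z(2L_0,2L_0)}\Big\}<\frac1{100}.
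\end{equation}
For each $m$ this holds when $\lambda$ is sufficiently small. Then, for small $a$ and all $L=2^jL_0$, we have $E_1-E_0\geq1/L_0$. Moreover, consider (\ref{corr}) with $g_i=0$, $f_i\in C_c^\infty(\mathbb R)$ and $t_i\geq0$. Its limits $a\to0$ and $L=2^jL_0\to\infty$ exist in either order and agree.
\end{enumerate}
\end{theorem}

By Robertson's inequality, Theorem \ref{T1}(d) gives the generalized uncertainty relation in the interacting vacuum,
\[
\Delta\Phi_a(f,0)\,\Delta\Phi_a(0,g)\geq\tfrac12(1-D)\Big|a\sum_xf(x)g(x)\Big| .
\]
For $\lambda>0$ we have $\zeta=(4\pi)^{-1}\log J+O(1)$. The deformation, and the vacuum shift per site in units of $1/a$, are therefore
\[
D=\frac{\log J+O(1)}{4\sqrt2\,\pi J},\qquad
a^2\big(e(a)-e_{\rm lin}\big)=-\frac{3\log^2J+O(\log J)}{32\sqrt2\,\pi^2J}.
\]
The logarithms come from the modes between the scales $m$ and $1/a$, and they are absent from the single-mode expansion of \cite{T}.

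\section{Derivation of the continuum limit}

Throughout, $a$ is small. The constants $c,C>0$ may depend on $d,L,m$ and $\sup\lambda_a$, but not on $a$ or $J$. Let $\mathcal D$ be the span of the occupation number basis of $\mathcal F$. We use two standard facts \cite{Nelson,GJ,SHK}.

First, a Wick monomial $W$ of degree $r$ with a square summable kernel $h$ obeys
\begin{equation}\label{num}
\|(N+1)^{-s}W(N+1)^{s-r/2}\|\le C_{r,s}\|h\|_2,\qquad s\in\mathbb R .
\end{equation}
In particular $V(N+1)^{-2}$ is bounded. Second, for every $\varepsilon>0$ we have Nelson's bound
\begin{equation}\label{nelson}
\varepsilon H_0+V\geq-C_\varepsilon ,
\end{equation}
the operator $K$ is essentially self-adjoint on $C^\infty(H_0)$, and its lowest eigenvalue is simple. Since $K$ is $H_0^2$-bounded, $\mathcal D$ is also a core. By (\ref{nelson}), $K$ has compact resolvent.

\subsection{Embedding into the Fock space}

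We use the Holstein--Primakoff representation \cite{HP}. Take an oscillator $c_x$ at each site and set
\[
n_x=c_x^\dagger c_x,\qquad b_x=\Big(1-\frac{n_x}{2J}\Big)_+^{1/2}c_x,\qquad
\phi_x=\frac{b_x+b_x^\dagger}{\sqrt{2\gamma}},\qquad p_x=i\sqrt{\frac\gamma2}\,(b_x^\dagger-b_x).
\]
The subspace $n_x\le2J$ reduces $\phi_x$ and $p_x$. On it they are the spin operators of Section 2, and on its complement they vanish. Formula (\ref{H}) thus extends $H$ to the whole oscillator space. Let $q_x,\eta_x$ be the canonical pair obtained from $\phi_x,p_x$ by replacing $b_x$ with $c_x$.

The eigenvalues of $\Omega$ are $a\omega_a(k)$, where
\[
\omega_a(k)^2=m^2+\frac4{a^2}\sum_{i=1}^d\sin^2\frac{ak_i}2,\qquad k\in\mathcal B:=\frac{2\pi}L\mathbb Z^d\cap\Big(-\frac\pi a,\frac\pi a\Big]^d .
\]
We identify the oscillator space with the Fock space of the modes in $\mathcal B$ through
\begin{equation}\label{modes}
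q_x=\sum_{k\in\mathcal B}\frac{e^{ikx}\alpha_k+{\rm h.c.}}{\sqrt{2a\omega_a(k)|\Lambda|}},\qquad
\eta_x=\sum_{k\in\mathcal B}\sqrt{\frac{a\omega_a(k)}{2|\Lambda|}}\,\big(-ie^{ikx}\alpha_k+{\rm h.c.}\big).
\end{equation}
Leaving the other modes empty defines $\iota_a$. Put $\omega_a=\omega$ outside $\mathcal B$, so that $\frac2\pi\omega\le\omega_a\le\omega$ everywhere, and define
\[
H_{0,a}:=\sum_k\omega_a(k)\alpha_k^\dagger\alpha_k,\qquad
K_a:=H-E_a+\sum_{k\notin\mathcal B}\omega(k)\alpha_k^\dagger\alpha_k .
\]
The extended $H$ is a positive definite quadratic Hamiltonian of finitely many modes plus a bounded operator. Hence $K_a$ is self-adjoint on $D(H_0)$, with core $\mathcal D$. It commutes with $P_a:=\iota_a\iota_a^*$.

\subsection{Emergence of the quartic interaction}

Let $X_a:=K_a-H_{0,a}-E_C-\lambda_aV$ in case (I), and $X_a:=K_a-H_{0,a}$ in case (II).

\begin{lemma}\label{L1}
The norm $\|X_a(N+1)^{-3}\|$ is at most $Ca^{1/2}\ell^{3/2}$ in case {\rm(I)}, and at most $C(Ja^{d+1})^{-1}$ in case {\rm(II)}.
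\end{lemma}

\begin{proof}
For $s\geq0$ we have
\begin{equation}\label{sqrt}
|(1-s)_+^{1/2}-1|\le\min(s,1),\qquad |(1-s)_+^{1/2}-1+s/2|\le s^2 .
\end{equation}
Put $\theta_x:=(c_x^\dagger c_x^2+c_x^{\dagger2}c_x)/\sqrt{2\gamma}$. By (\ref{sqrt}), the operators $\phi_x-q_x$ and $\phi_x-q_x+\theta_x/4J$ are bounded relative to $CJ^{-1}(n_x+1)^{3/2}$ and $CJ^{-2}(n_x+1)^{5/2}$, respectively. Therefore
\begin{equation}\label{exp}
K_a=H_{0,a}+E_{\rm lin}-E_a+\frac1{4Ja}\sum_{\langle xy\rangle}(\theta_xq_y+q_x\theta_y)-\frac{\beta}{2Ja}\sum_xn_x+R,
\end{equation}
where $\|R\psi\|\le Ca^{-1}J^{-2}\sum_{\langle xy\rangle}\|(n_x+n_y+1)^3\psi\|$.

The coefficient sequences in (\ref{modes}) have norm $O(\ell^{1/2})$ for $d=1$ and $O(1)$ for $d\geq2$. A product of $r$ operators $q,\eta$ is thus bounded relative to $C\ell^{r/2}(N+1)^{r/2}$, with no logarithm for $d\geq2$. This proves case (II). In case (I) it gives $\|R(N+1)^{-3}\|\le Ca^2\ell^3$.

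From now on $d=1$. We call an operator negligible if it obeys the bound of the lemma. Let $w_x:=\frac12(\gamma^2q_x^2+\eta_x^2)$ and $\bar q_x:=\frac12(q_{x+a}+q_{x-a})$. The Weyl symbols of $\gamma n_x$ and $\gamma\theta_x$ are $w_x-\gamma/2$ and $(w_x-\gamma)q_x$. Since $\gamma=\sqrt2+O(a^2)$, the two sums in (\ref{exp}) equal $\lambda_aa\sum_xW_x$ up to a negligible term, where $W_x$ has the Weyl symbol
\[
\big(q^2+\tfrac12\eta^2-\sqrt2\big)q\bar q-\beta\big(q^2+\tfrac12\eta^2-\tfrac1{\sqrt2}\big).
\]

To normal order $W_x$ we need the Fock vacuum covariances $G:=\langle q_x^2\rangle$, $G':=\langle q_x\bar q_x\rangle$ and $\langle\eta_x^2\rangle=\kappa$. The symmetrized covariances of $q$ with $\eta$ vanish. Define $\vartheta(\nu)$ by $\frac2a\sinh\frac{a\vartheta}2=\omega(\nu)$. The periodic lattice Green function gives
\[
G=\int\frac{d\nu}{2\pi}\,\frac1L\sum_{k\in\mathcal B}\frac1{\nu^2+\omega_a(k)^2}
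=\int\frac{d\nu}{2\pi}\,\frac{a}{2\sinh a\vartheta}\Big(1+\frac2{e^{L\vartheta}-1}\Big).
\]
Since $\partial_{m^2}\sum_{\mathcal B}\omega_a=LG$, integration over $m^2$ also gives
\[
E_{\rm lin}-Le_{\rm lin}=\int\frac{d\nu}{2\pi}\log(1-e^{-L\vartheta}).
\]
The $L$-independent part of $G$ is a complete elliptic integral, equal to $\ell/2\pi+O(a^2\ell)$. In the $L$-dependent integrals, the region $a\omega>1$ is exponentially small. In the remaining region $\vartheta\geq c\omega$ and $\vartheta=\omega+O(a^2\omega^3)$. Finally, $\kappa$ is a Riemann sum for the mean of $|\sin|$ up to $O(a)$, and $G-G'=\frac12(\kappa-a^2m^2G)$. Hence, up to errors $O(a)$,
\[
G=\frac\ell{2\pi}+z,\qquad G'=G-\frac1\pi,\qquad\kappa=\frac2\pi,\qquad E_{\rm lin}=Le_{\rm lin}+E_C .
\]
With $y:=\zeta+z$, and to the same accuracy,
\begin{equation}\label{y}
G'=y-\sigma,\qquad G'':=3G+\tfrac\kappa2-\sqrt2=3y-\sigma,\qquad G+\tfrac\kappa2-\tfrac1{\sqrt2}=y .
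\end{equation}
Wick's theorem gives
\begin{align*}
W={}&\no{q^3\bar q}+\tfrac12\no{\eta^2q\bar q}+G''\no{q\bar q}+(3G'-\beta)\no{q^2}+\tfrac12(G'-\beta)\no{\eta^2}\\
&+G'G''-\beta\big(G+\tfrac\kappa2-\tfrac1{\sqrt2}\big).
\end{align*}

The mode coefficients of $q$, $\bar q$ and $\eta$ are $O(\omega^{-1/2})$. Those of $\eta$ and $\bar q-q$ are also $O(a^{1/2})$, uniformly in $k$. Consider $a\sum_x$ of a Wick monomial of degree $r$ with one such uniformly small factor. Momentum conservation modulo $2\pi/a$ fixes the momentum of that factor, and $\sum_{\mathcal B}\omega^{-1}\le C\ell$. The kernel therefore satisfies
\begin{equation}\label{small}
\|h\|_2^2\le Ca\ell^{r-1}.
\end{equation}
The quartic terms of $W$ have coefficients $O(1)$ and the quadratic ones $O(\ell)$. By (\ref{num}) and (\ref{small}) we may drop all terms containing $\eta$ and replace $\bar q$ by $q$. By (\ref{y}) and (\ref{ct}), the coefficient of $\no{q^2}$ and the constant become, up to $O(a\ell)$,
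\[
6y-4\sigma-\beta=6z,\qquad (y-\sigma)(3y-\sigma)-\beta y=3z^2+\sigma^2-3\zeta^2 .
\]
These match the coefficients of $V$ and the subtraction in $e_a$.

It remains to compare $a\sum_x\no{q_x^r}$ with $\int\no{\varphi^r}$ for $r=2,4$. If all momenta satisfy $|k_i|<\pi/2a$, the two conservation laws coincide. Since $|\omega_a^{-1/2}-\omega^{-1/2}|\le Ca^{1/2}$, the difference of the kernels obeys (\ref{small}) on this set. Outside it, the lattice kernel has a factor $O(a^{1/2})$ and obeys (\ref{small}) by itself. In the continuum kernel, if $k$ is the largest momentum, another one has size at least $|k|/3$. Eliminating the latter bounds the squared norm by
\[
C\sum_{|k|\geq\pi/2a}k^{-2}\log^{r-2}(|k|/m)\le Ca\ell^{r-2}.
\]
All these differences are negligible.
\end{proof}

\subsection{Stability at large field values}

Lemma \ref{L1} is useful only for states with few particles. The next estimate controls all other states.

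\begin{lemma}\label{L2}
In both cases $K_a\geq cH_0-C$.
\end{lemma}

\begin{proof}
We work with quadratic forms on $\mathcal D$. Put $\bar n_x:=\min(n_x,2J)$. For $n_x>2J$ the relations (\ref{alg}) hold with $n_x/J$ replaced by $1$ and $\gamma n_x^2/2J$ replaced by $\gamma(n_x+\frac12)$. On the whole oscillator space, the derivation of (\ref{sos}) therefore yields
\[
H-E_{\rm lin}\geq\frac1a\sum_xB_x^\dagger B_x+\frac1{2Ja}\sum_xn_x(\gamma\bar n_x-2\kappa-|\beta|).
\]
For small $a$ we have $\gamma J\geq2\kappa+|\beta|$. Treating $n\le2J$ and $n>2J$ separately, we find $n(\frac\gamma2\bar n-2\kappa-|\beta|)\geq-C(1+\beta^2)$. Hence
\begin{equation}\label{low}
H-E_{\rm lin}\geq\frac1a\sum_xB_x^\dagger B_x+\frac{\gamma}{4Ja}\sum_xn_x\bar n_x-\frac{C(1+\beta^2)}{Ja^{d+1}} .
\end{equation}

Let $A_x:=((\Omega q)_x+i\eta_x)/\sqrt2$, so that $a^{-1}\sum_xA_x^\dagger A_x=\sum_{\mathcal B}\omega_a\alpha_k^\dagger\alpha_k$. By (\ref{sqrt}), both $(b_x-c_x)^\dagger(b_x-c_x)$ and $(b_x-c_x)(b_x-c_x)^\dagger$ are at most $n_x\bar n_x/J$. Since $\|\Omega\|\le C$,
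\[
\sum_xA_x^\dagger A_x\le2\sum_xB_x^\dagger B_x+2\sum_x(A_x-B_x)^\dagger(A_x-B_x)
\le2\sum_xB_x^\dagger B_x+\frac CJ\sum_xn_x\bar n_x .
\]
Inserting this in (\ref{low}) proves case (II). In case (I), $\beta^2$ and $E_a-E_{\rm lin}$ are $O(\ell^2)$, and we obtain
\begin{equation}\label{crude}
K_a\geq cH_0-C\ell^2 .
\end{equation}

We remove the logarithm by localizing in the particle number, a standard device (cf.\ \cite{Glimm,LNSS}). Let $M=a^{-1/7}$. Choose smooth nonnegative functions $\chi_1,\chi_2$ of $N/M$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $N\le M$ and $\chi_1=0$ for $N\geq2M$. Then
\[
K_a=\sum_{i=1,2}\chi_iK_a\chi_i+\frac12\sum_{i=1,2}\big[\chi_i,[\chi_i,\lambda_aV+X_a]\big].
\]
By Lemma \ref{L1}, $\|X_a\mathbf 1_{N\le2M}\|\le Ca^{1/2}\ell^{3/2}M^3\le C$. The double commutators with the symmetric operator $X_a$ are thus uniformly bounded, since $\chi_1$ and $1-\chi_2$ are supported in $N\le2M$. The operator $V$ changes $N$ by at most four. By (\ref{num}), its double commutators have norm at most $CM^{-2}M^2$.

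By (\ref{nelson}) and $H_{0,a}\geq\frac2\pi H_0$, we have $\chi_1K_a\chi_1\geq\chi_1(\frac12H_0-C)\chi_1$. On the range of $\chi_2$ we have $H_0\geq mM\gg\ell^2$, so (\ref{crude}) gives $\chi_2K_a\chi_2\geq\frac c2\chi_2H_0\chi_2$. Adding these bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We first check that every eigenvector $\psi$ of $K$, with $K\psi=\mathcal E\psi$, lies in $D(H_0)\cap D(N^3)$. This is trivial in case (II). In case (I) it is a weak form of Rosen's estimates \cite{Rosen}, and we include a proof. Let $\psi_j$ be the $j$-particle component. Testing the eigenvalue equation on $\mathcal D$ gives $\psi_j\in D(H_0)$ and
\begin{equation}\label{comp}
\|H_0\psi_j\|\le C(j+1)^2\max_{|i-j|\le4}\|\psi_i\| .
\end{equation}
Let $F_j=(j+1)^3(1+\varepsilon j)^{-6}$ with $0<\varepsilon\le1$, and let $F$ be the corresponding function of $N$. Then $F\psi,F^2\psi\in D(H_0)\cap D(N^2)$. For $|i-j|\le4$ we have $F_i\le CF_j$ and $|F_i-F_j|\le CF_j/(j+1)$, uniformly in $\varepsilon$. Consequently
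\[
\langle F\psi,(K-\mathcal E)F\psi\rangle=-\frac\lambda2\sum_{i,j}(F_i-F_j)^2\langle\psi_i,V\psi_j\rangle\le C\|F\psi\|^2 .
\]
Since $K\geq\frac m2N-C$, we get $\langle F\psi,(N-C')F\psi\rangle\le0$. The components with $j\geq C'+1$ are then controlled by those with $j<C'$, so $\|F\psi\|$ is bounded uniformly in $\varepsilon$. Thus $\psi\in D(N^3)$, and (\ref{comp}) gives $\psi\in D(H_0)$.

\smallskip
(a) Choose $w$ so that $K_a+w$ and $K+w$ are both at least $cH_0+1$, and call their inverses $R_a$ and $R_\infty$. Then $\|(H_0+1)^{1/2}R_a\|\le C$. The inequality $0\le\omega-\omega_a\le Ca^{1/2}\omega^{3/2}$ implies $0\le H_0-H_{0,a}\le Ca^{1/2}H_0^{3/2}$, and these operators commute. With Lemma \ref{L1} we obtain, for each eigenvector,
\begin{equation}\label{cons}
\|(H_0+1)^{-1/2}(K_a-K)\psi\|=O(\epsilon_a).
\end{equation}
Hence
\begin{equation}\label{quasi}
(R_a-R_\infty)\psi=-(\mathcal E+w)^{-1}R_a(K_a-K)\psi=O(\epsilon_a).
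\end{equation}
Let $\Pi_j$ project on the first $j$ eigenvectors of $K$. The norm $\|R_a(1-\Pi_j)\|$ is at most $C\|(H_0+1)^{-1/2}(1-\Pi_j)\|$. By compactness it tends to zero as $j\to\infty$, uniformly in $a$, and the same holds for $R_\infty$. Together with (\ref{quasi}) this gives $\|R_a-R_\infty\|\to0$.

The auxiliary states do not contribute. In both cases $|\Lambda|/J\le Ca$, so
\[
1-P_a\le\frac1{2J}\sum_xn_x+\sum_{k\notin\mathcal B}\alpha_k^\dagger\alpha_k\le Ca\ell\,(H_0+1)\le Ca\ell\,(K_a+w).
\]
Since $P_a$ commutes with $K_a$, it follows that $\|R_a(1-P_a)\|\le Ca\ell$. This proves (a).

\smallskip
(b) Suppose that $\mathcal E$ has multiplicity $s$. By (\ref{quasi}), $R_a$ has at least $s$ eigenvalues within $O(\epsilon_a)$ of $(\mathcal E+w)^{-1}$. By (a), a small fixed neighbourhood contains exactly $s$ eigenvalues, and their eigenvectors lie in the range of $P_a$. This gives the rate. The traces converge by dominated convergence, using Lemma \ref{L2}, the min-max principle and $\tr e^{-cTH_0}<\infty$.

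\smallskip
(c) We identify $\Psi_a$ with $\iota_a\Psi_a$. Since $\mathcal E_0$ is simple, so is $E_0$ for small $a$, and $\Psi_a\to\Psi$ with suitable phases. Resolvent convergence and the uniform lower bound give $e^{-tK_a}\to e^{-tK}$ strongly for $\operatorname{Re}t\geq0$.

On a fixed vector of $\mathcal D$, replacing $\phi,p$ by $q,\eta$ in $\Phi_a$ costs $O(J^{-1}a^{-(d+1)/2}\ell^{3/2})=o(1)$. The mode coefficients of the resulting linear field converge in norm to those of $\Phi$, because $f$ and $g$ are smooth. So $\Phi_a\to\Phi$ on the core $\mathcal D$ of $\Phi$, and $e^{i\Phi_a}\to e^{i\Phi}$ strongly. All factors in (\ref{corr}) are uniformly bounded and commute with $P_a$, and (c) follows.

\smallskip
(d) By (\ref{cons}),
\[
\langle\Psi_a-\Psi,(K_a+w)(\Psi_a-\Psi)\rangle
=(E_0-E_a+w)\big(1-2\operatorname{Re}\langle\Psi_a,\Psi\rangle\big)+\langle\Psi,(K_a+w)\Psi\rangle\to0 .
\]
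Lemma \ref{L2} then gives $\|(N+1)^{1/2}(\Psi_a-\Psi)\|\to0$. By (\ref{y}) and the kernel estimates in Lemma \ref{L1} with $r=2$,
\[
\frac aL\sum_x\sqrt2\,n_x=\zeta+z+\frac1L\int\no{\varphi^2}+Y_a,\qquad
\|(N+1)^{-1/2}Y_a(N+1)^{-1/2}\|\to0 .
\]
Taking the expectation in the translation invariant state $\Psi_a$ and using (\ref{alg}) proves (d). \qed

\section{Passage to the infinite volume}

We use a transfer operator in the spatial direction \cite{Suzuki}. In the eigenbasis of $\phi_x$, with suitable phases, the off-diagonal elements of $-n_x$ are nonnegative. The Feynman--Kac formula therefore provides a finite positive measure $\mu_T$ on periodic, piecewise constant paths $\xi:[0,T]\to\operatorname{spec}\phi_x$, such that
\begin{equation}\label{FK}
\tr e^{-TH}=\int\prod_x\mathcal T(\xi_x,\xi_{x+a})\,\mu_T(d\xi_x),\qquad
\mathcal T(\xi,\xi'):=\exp\Big(\frac1a\int_0^T\xi\xi'\,dt\Big).
\end{equation}
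The kernel $\mathcal T$ is bounded. As the exponential of a scalar product, it is also positive semidefinite. It defines a nonnegative Hilbert--Schmidt operator on $L^2(\mu_T)$, and hence
\begin{equation}\label{tau}
Z(L,T):=\tr e^{-T(H-Le_a)}=\sum_i\tau_i(T)^L,
\end{equation}
with numbers $\tau_i(T)\geq0$ that do not depend on $L$.

\begin{proof}[Proof of Theorem \ref{T2}(a)]
By (\ref{tau}), $\log Z$ is convex in $L$ and $L^{-1}\log Z$ is nonincreasing. Letting $T\to\infty$, we see that $E_0(L)$ is concave and $E_0(L)/L$ is nondecreasing. So $e(a)$ exists and
\[
\frac{E_0(L)}L\le e(a)\le\frac{E_0(2L)-E_0(L)}L .
\]
Subtract $e_a$ and apply Theorem \ref{T1}(b). All limit points of $e(a)-e_a$ lie between $\mathcal E_0(L)/L$ and $(\mathcal E_0(2L)-\mathcal E_0(L))/L$, for every $L$. The first sequence is nondecreasing and is bounded by $\mathcal E_0(2)-\mathcal E_0(1)$, so it has a limit $e_{\varphi^4}$. The second then has the same limit, which proves (\ref{vac}).
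\end{proof}

For part (b) we borrow the doubling argument from the recent proof of the Haldane gap \cite{OAI}; see also \cite{Grover,Tasaki}. Theorem \ref{T1} supplies its initial condition uniformly in the cutoff.

\begin{proof}[Proof of Theorem \ref{T2}(b)]
At $\lambda=0$ we have $\log\mathcal Z=-TE_C-\sum_k\log(1-e^{-T\omega(k)})$. This tends to zero as $L\to\infty$ with $T/L$ fixed, so (\ref{crit}) holds for large $L_0$. The function $\mathcal Z$ is continuous at $\lambda=0$. Indeed, $K\geq(1-\lambda)H_0+E_C-C\lambda$ gives the upper estimate, and Peierls' inequality in the occupation number basis gives the lower one. Thus (\ref{crit}) holds for small $\lambda$.

Now assume (\ref{crit}) and define the nonnegative numbers
\[
u(L,T):=\log\frac{Z(L,T)^2}{Z(L,2T)},\qquad v(L,T):=\log\frac{Z(L,T)^2}{Z(2L,T)} .
\]
They satisfy
\begin{equation}\label{id}
u(2L,T)+2v(L,T)=v(L,2T)+2u(L,T).
\end{equation}
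Let $r=\sum_{j\geq1}e^{-T(E_j-E_0)}$. Then $r\le e^{u(L,T)}-1$ and $u(L,2T)\le2r^2$. By (\ref{tau}) the same reasoning applies to $v$, with $r=\sum_{i\geq1}(\tau_i/\tau_0)^L$ and $\tau_0$ the largest $\tau_i$. Therefore
\begin{equation}\label{sq}
u(L,2T)\le3u(L,T)^2,\qquad v(2L,T)\le3v(L,T)^2,
\end{equation}
provided that $u(L,T)$, respectively $v(L,T)$, is at most $1/10$.

Put $\delta(L):=\max\{u(L,L),v(L,2L)\}$ and suppose that $\delta=\delta(L)\le1/100$. Using (\ref{id}) and (\ref{sq}) alternately, we find
\[
u(2L,L)\le3\delta,\qquad u(2L,2L)\le27\delta^2,\qquad v(L,4L)\le3\delta,\qquad v(2L,4L)\le27\delta^2 .
\]
Thus $\delta(2L)\le27\delta(L)^2$. By Theorem \ref{T1}(b) we have $\delta(L_0)\le1/100$ for small $a$. Since $0.27<e^{-1}$, iteration gives $\delta(L)\le\frac1{27}e^{-L/L_0}$ for $L=2^jL_0$. The gap follows from $e^{-L(E_1-E_0)}\le e^{\delta(L)}-1\le e^{-L/L_0}$.

Let $\langle\cdot\rangle_{L,T}$ denote the normalized measure in (\ref{FK}). The correlation function in question is $\langle F\rangle_{L,\infty}$, where $|F|\le1$ and $F$ depends only on the paths in a fixed square. Take $L=2^jL_0$ larger than the side of this square. In either direction, a strip of width $L$ containing $F$ defines an operator whose kernel is dominated in absolute value by that of the empty strip. Its norm is therefore at most the largest eigenvalue of the empty strip. If the period in that direction is at least $2L$, the spectral decomposition shows that $\langle F\rangle$ is within $2r$ of the contribution of the leading eigenvector. Here $r$ is the tail defined above for length $L$, and the leading contribution does not depend on the period.

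Apply this to the three changes of periods
\[
(2L,\infty)\to(2L,2L)\to(4L,2L)\to(4L,\infty).
\]
The tails are controlled, in turn, by $u(2L,L)\le3\delta$, by $v(L,2L)\le\delta$, and by $u(4L,L)\le2u(2L,L)+v(2L,2L)\le7\delta$. We conclude that
\[
|\langle F\rangle_{2L,\infty}-\langle F\rangle_{4L,\infty}|\le Ce^{-L/L_0}
\]
with an absolute constant $C$. The limit $L\to\infty$ is thus uniform in $a$. At fixed $L$ the limit $a\to0$ exists by Theorem \ref{T1}(c), so the two limits commute.
\end{proof}

In $1+1$ dimensions, then, removing the cutoff restores the canonical algebra, while the curvature of the field phase space survives as the coupling of the relativistic $\varphi^4$ theory. All our limits require $J\to\infty$. We do not claim that the rate $\epsilon_a$ or the growth condition in (II) is optimal. Power counting gives $\lambda\sim a^{d-3}/J$, which suggests an interacting limit also in $2+1$ dimensions, with $J\sim1/a$. That theory is not defined on the free Fock space, and the present proof does not cover it.

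\begin{thebibliography}{99}
\small
\bibitem{Born} M. Born, Proc. R. Soc. Lond. A \textbf{165}, 291 (1938).
\bibitem{BI} M. Born, L. Infeld, Proc. R. Soc. Lond. A \textbf{144}, 425 (1934).
\bibitem{MT} J. Mielczarek, T. Trze\'sniewski, Phys. Lett. B \textbf{759}, 424 (2016).
\bibitem{T} T. Trze\'sniewski, \emph{Nonlinear Field Space Theory and Quantum Gravity}, arXiv:1701.06865.
\bibitem{M} J. Mielczarek, \emph{Spin-Field Correspondence}, arXiv:1612.04355.
\bibitem{BBMM} J. Bilski, S. Brahma, A. Marcian\`o, J. Mielczarek, \emph{Klein-Gordon field from the XXZ Heisenberg model}, arXiv:1708.03207.
\bibitem{ABCMT} D. Artigas, J. Bilski, S. Crowe, J. Mielczarek, T. Trze\'sniewski, \emph{General-relativistic spin system}, arXiv:2008.01729.
\bibitem{MN} T. Michoel, B. Nachtergaele, \emph{The large-spin asymptotics of the ferromagnetic XXZ chain}, arXiv:math-ph/0307051.
\bibitem{SG} B. Simon, R. B. Griffiths, Commun. Math. Phys. \textbf{33}, 145 (1973).
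\bibitem{HI} M. Hairer, M. Iberti, \emph{Tightness of the Ising-Kac model on the two-dimensional torus}, arXiv:1712.08678.
\bibitem{MW} J.-C. Mourrat, H. Weber, \emph{Convergence of the two-dimensional dynamic Ising-Kac model to $\Phi^4_2$}, arXiv:1410.1179.
\bibitem{FKSS} J. Fr\"ohlich, A. Knowles, B. Schlein, V. Sohinger, \emph{The Euclidean $\phi^4_2$ theory as a limit of an interacting Bose gas}, arXiv:2201.07632.
\bibitem{NYZ} P. T. Nam, Z. Yang, X. Zhu, \emph{$\mathcal P(\Phi)_2$ theory from many-body quantum Gibbs states}, arXiv:2607.23084.
\bibitem{RV} S. Rychkov, L. G. Vitale, Phys. Rev. D \textbf{91}, 085011 (2015).
\bibitem{Nelson} E. Nelson, \emph{A quartic interaction in two dimensions}, in: Mathematical Theory of Elementary Particles, MIT Press (1966).
\bibitem{GJ} J. Glimm, A. Jaffe, Phys. Rev. \textbf{176}, 1945 (1968); Ann. Math. \textbf{91}, 362 (1970).
\bibitem{SHK} B. Simon, R. H\o egh-Krohn, J. Funct. Anal. \textbf{9}, 121 (1972).
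\bibitem{HP} T. Holstein, H. Primakoff, Phys. Rev. \textbf{58}, 1098 (1940).
\bibitem{Glimm} J. Glimm, Commun. Math. Phys. \textbf{8}, 12 (1968).
\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty, J. P. Solovej, Commun. Pure Appl. Math. \textbf{68}, 413 (2015).
\bibitem{Rosen} L. Rosen, Commun. Pure Appl. Math. \textbf{24}, 417 (1971).
\bibitem{Suzuki} M. Suzuki, Phys. Rev. B \textbf{31}, 2957 (1985).
\bibitem{OAI} OpenAI, \emph{The periodic spin-one Haldane gap}, preprint (2026), github.com/openai/math.
\bibitem{Grover} T. Grover, \emph{Extensions of the Haldane gap proof: higher dimensions, near degeneracy, fermions and tensor-network states}, arXiv:2611.07400.
\bibitem{Tasaki} H. Tasaki, \emph{On the uniqueness of translation-invariant ground states of the $S=1$ Heisenberg and $J$--$D$ antiferromagnetic chains}, arXiv:2610.34330.
\end{thebibliography}

\end{document}
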